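\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb{Z}}}
\def\P{{\mathbb{P}}}
\def\NP{{\mathrm{N}\mathbb{P}}}
\def\O{{\mathcal{O}}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Mod}{\text{-}\mathsf{Mod}}
\newcommand{\fmod}{\text{-}\mathsf{mod}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Noncommutative projective schemes\\ as Kontsevich--Rosenberg spaces}
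\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the abelian category of coherent sheaves on the noncommutative projective space $\NP^{N-1}$ of Kontsevich and Rosenberg is the category of finite dimensional representations of the $N$-Kronecker quiver. Hence $\NP^{N-1}$ has no homogeneous coordinate ring, which answers a question of Minamoto. In the opposite direction, we show that the projective scheme of any noetherian or regular algebra generated in degree one is a space in the sense of Kontsevich and Rosenberg. Minamoto's version of Beilinson's Theorem then becomes the pullback along a map of spaces.
\end{abstract}
\setcounter{section}{-1}

\section{Introduction}

In \cite{KR} Kontsevich and Rosenberg defined a noncommutative space to be an object presented by a faithfully flat affine cover. Their principal example is the noncommutative projective space $\NP^{N-1}$. It satisfies an analogue of Beilinson's Theorem \cite{Be}: there is an equivalence
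\[
D^b(\coh \NP^{N-1})\cong D^b(\Lambda\fmod),
\]
where $\Lambda$ is the path algebra of the $N$-Kronecker quiver, which has two vertices $0,1$ and $N$ arrows $0\to 1$.

In the approach of Artin and Zhang \cite{AZ}, a noncommutative projective scheme is presented instead by a graded algebra $A$. Its categories of sheaves are the quotient categories $\QGr A$ and $\qgr A$. For $N\geq 2$ and
\[
R=k\langle X_1,\dots,X_N\rangle/(X_1^2+\dots+X_N^2),
\]
Minamoto \cite{Mi} and Piontkovski \cite{Pi} (who credits the statement to Van den Bergh) showed that $\qgr R$ is also derived equivalent to $\Lambda\fmod$. Minamoto therefore asked whether $R$ is the coordinate ring of $\NP^{N-1}$, that is, whether $\coh\NP^{N-1}$ and $\qgr R$ are equivalent.

In this paper we answer this question, and then compare the two geometries in general. The field $k$ is arbitrary. Our first theorem says that on $\NP^{N-1}$ Beilinson's Theorem holds without passing to derived categories.

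\begin{theorem}\label{main}
For $N\geq 1$ there are equivalences of abelian categories
\[
\Qcoh \NP^{N-1}\cong \Lambda\Mod,\qquad \coh\NP^{N-1}\cong\Lambda\fmod .
\]
They send the structure sheaf $\O$ to the indecomposable projective module which is not simple.
\end{theorem}

\begin{cor}\label{answer}
\begin{itemize}
\item[(1)] For $N\geq2$ the $k$-linear categories $\coh\NP^{N-1}$ and $\qgr R$ are not equivalent.
\item[(2)] There is no graded algebra $A$ with an equivalence $\coh\NP^{N-1}\cong\qgr A$ preserving the structure sheaves.
\item[(3)] $\End(\O)=k$, and $\Ext^i(\O,\mathcal F)=0$ for every $i>0$ and every $\mathcal F\in\Qcoh\NP^{N-1}$.
\end{itemize}
\end{cor}

Thus the principal example of \cite{KR} lies outside the geometry of \cite{AZ}. Our second theorem shows that the projective schemes of \cite{AZ} nevertheless lie inside the geometry of \cite{KR}. A space of \cite{KR} is given by a \textit{space cover} $(B,M)$, where $B$ is an algebra and $M$ is a quotient of the bimodule $B\otimes_kB$ (see Section 1.2).

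\begin{theorem}\label{main2}
Let $A$ be a connected graded algebra generated by a finite dimensional space $A_1$. Assume that
\begin{itemize}
\item[(F1)] the left module $k$ has a resolution by finitely generated graded free modules,
\item[(F2)] if $a\in A$ satisfies $A_1a=0$ or $aA_1=0$, then $a=0$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[(1)] There is a space cover $(B,M)$ and an equivalence $\Qcoh(B,M)\cong\QGr A$ preserving the structure sheaves.
\item[(2)] If $\dim_k\Ext^1_{A^{\mathrm{op}}}(k,A)<\infty$, we can take the algebra $B$ finitely generated and the bimodule $M$ finitely presented.
\item[(3)] If $A$ is regular, we can take both $B$ and $M$ finitely presented.
\end{itemize}
\end{theorem}

No growth, noetherian or coherence condition is imposed on regular algebras. It follows from the theorem that (1) holds for every infinite dimensional noetherian algebra generated in degree one. The conclusion of (2) holds if this algebra also satisfies the condition $\chi_1$ of \cite{AZ} (Corollary \ref{noeth}).

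In particular $R$ defines a space of Kontsevich and Rosenberg. Its relation to $\NP^{N-1}$ is as follows.

\begin{theorem}\label{main3}
Let $A$ be as in Theorem \ref{main2} and set $N=\dim_kA_1$. The space constructed there has a map $\iota$ to $\NP^{N-1}$. Under the equivalences above, the pullback along $\iota$ is
\[
\iota^*=T\otimes_\Lambda- ,\qquad
T=\overline A\oplus\Ker\bigl(\overline A^{\,N}\longrightarrow\overline A(1)\bigr),
\]
where $\overline A$ is the structure sheaf. For $A=R$ and $k$ algebraically closed, the left derived functor of $\iota^*$ is the derived equivalence of \textup{\cite{Mi}}, up to a degree shift.
\end{theorem}

Some cases of Theorem \ref{main2} have precedents. The schematic algebras of Van Oystaeyen and Willaert \cite{VW} are covered by Ore localizations, and it is remarked in \cite[Section 1.4]{KR} that Sklyanin algebras give spaces. For the free algebra our $B$ is the Leavitt algebra \cite{L}, which Smith \cite{Sm} related to $\QGr A$. The new point is that no localization is needed. We adjoin to $A$ a universal contraction of the minimal resolution of $k$, and prove that the resulting algebra is flat over $A$ (Proposition \ref{flat}). This is a noncommutative substitute for Jouanolou's device \cite{J}, in the spirit of Bergman's universal constructions \cite{Ber1}.

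These results concern the foundations of the subject. They do not bear on the conjecture that regular algebras of polynomial growth are noetherian domains. We also do not know whether $B$ can be finitely presented in Theorem \ref{main2}(2).

The paper is organized as follows. Section 1 recalls the two notions of space. In Section 2 we prove Theorem \ref{main} and Corollary \ref{answer}, and in Section 3 we prove Theorems \ref{main2} and \ref{main3}.

\section{Preliminaries}

We follow \cite{KR} in describing sheaves by left modules, whereas \cite{AZ} and \cite{Mi} use right modules. This makes no difference for $\Lambda$ and $R$, which are isomorphic to their opposites. An unadorned $\otimes$ is taken over $k$.

\subsection{Noncommutative Projective Schemes}

Let $A=k\oplus A_1\oplus A_2\oplus\cdots$ be generated by a basis $X_1,\dots,X_N$ of $A_1$, and let $\Gr A$ be the category of graded left $A$-modules. A graded module is \textit{torsion} if each of its elements is killed by some $A_n$. The quotient of $\Gr A$ by the torsion modules is denoted by $\QGr A$. The quotient functor $\pi$ is exact and preserves direct sums. The \textit{structure sheaf} is $\overline A=\pi A$, and the degree shift is denoted by $(1)$. If $A$ is coherent, the images of the finitely presented modules form an abelian category $\qgr A$. Every object of $\qgr A$ is a quotient of a direct sum of shifts of $\overline A$.

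Condition (F1) holds if $A$ is left noetherian, left coherent or Koszul. It implies that $\Tor_2^A(k,k)$ is finite dimensional, so that the algebra $A$ is finitely presented. Condition (F2) holds if $A$ is prime and $A\neq k$.

\begin{define}
The algebra $A$ is regular of dimension $d\geq1$ if the left module $k$ has a finite resolution by finitely generated graded free modules, and $\Ext^i_A(k,A)$ is zero for $i\neq d$ and one dimensional for $i=d$.
\end{define}

In this case $\Hom_A(-,A)$ turns the minimal resolution of the left module $k$ into that of the right module $k$, up to shifts. Hence the definition is left-right symmetric, and (F1) and (F2) hold.

\begin{example}[\textup{\cite{Z}}]\label{exR}
For $N\geq2$ the algebra $R$ is regular of dimension $2$. The minimal resolution of $k$ is
\[
0\longrightarrow R(-2)\xrightarrow{\ a\mapsto (aX_j)_j\ }R(-1)^N
\xrightarrow{\ (a_j)_j\mapsto\sum a_jX_j\ }R\longrightarrow k\longrightarrow0 .
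\]
Thus $R$ has Hilbert series $(1-Nt+t^2)^{-1}$, and $\dim_kR_n$ is unbounded. By \textup{\cite{Mi,Pi}}, $R$ is coherent.
\end{example}

\subsection{Noncommutative Spaces}

The following definitions are taken from \cite[Section 2]{KR}.

A \textit{cover} is a pair $(B,M)$ consisting of an algebra $B$ and a coalgebra $M$ in the monoidal category of $B$-bimodules, such that $M$ is faithfully flat as a right $B$-module. The category $\Qcoh(B,M)$ is the category of left $M$-comodules. We call a comodule \textit{coherent} if its underlying $B$-module is finitely presented.

The bimodule $B\otimes B$ is a coalgebra in which $1\otimes1$ is grouplike. A \textit{space cover} is a cover together with a surjective morphism of coalgebras
\[
s:B\otimes B\longrightarrow M .
\]
Hence a space cover is determined by $B$ and the subbimodule $\Ker s$. Its \textit{structure sheaf} is the module $B$ with the coaction $1\mapsto m:=s(1\otimes1)$.

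An algebra homomorphism $f:B\to B'$ with $(f\otimes f)(\Ker s)\subset\Ker s'$ defines a morphism of space covers $(B',M')\to(B,M)$. The pullback along this morphism is $B'\otimes_B-$ on the underlying modules, and it preserves the structure sheaves. The category of spaces is obtained from the category of space covers by identifying some morphisms and inverting refinements. We only use that space covers and their morphisms define spaces and maps.

\begin{define}[\textup{\cite[Section 3.3]{KR}}]\label{defNP}
The space $\NP^{N-1}$ is given by the space cover with algebra
\[
J=k\langle x_1,\dots,x_N,y_1,\dots,y_N\rangle\Big/\Bigl(\sum_{i=1}^Ny_ix_i-1\Bigr),
\]
for which $\Ker s$ is the subbimodule of $J\otimes J$ generated by
\[
e_j=-1\otimes x_j+\sum_{i=1}^Nx_jy_i\otimes x_i\qquad(j=1,\dots,N).
\]
\end{define}

We shall recognize space covers by the following form of the Barr--Beck theorem. Compare \cite[Section 2.1.2]{KR} and the comatrix corings of \cite{EG}.

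\begin{lemma}\label{descent}
Let $\mathcal C$ be a $k$-linear abelian category with direct sums, and let $F:\mathcal C\to B\Mod$ be an exact faithful $k$-linear functor. Assume that $F$ has a right adjoint $G$ which is exact and preserves direct sums. Let $\O\in\mathcal C$ satisfy $F(\O)=B$, so that $\Hom(\O,G(B))=B$. Assume that the evaluation morphism
\[
\mathrm{ev}:\O\otimes B\longrightarrow G(B)
\]
is an epimorphism. Then $M=FG(B)$ and $s=F(\mathrm{ev})$ define a space cover, with $\Ker s=F(\Ker\mathrm{ev})$. Moreover $F$ lifts to an equivalence $\mathcal C\cong\Qcoh(B,M)$ which sends $\O$ to the structure sheaf.
\end{lemma}

\begin{proof}
The functor $G$ is faithful because $\Hom(\O,G(Y))=Y$ for every $B$-module $Y$. So the comonad $FG$ is exact and faithful, and it preserves direct sums. By the Eilenberg--Watts theorem $FG\cong M\otimes_B-$. Hence $M$ is a coalgebra which is faithfully flat as a right $B$-module.

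Being exact and faithful, $F$ preserves equalizers and reflects isomorphisms. By the Barr--Beck theorem it lifts to an equivalence $\mathcal C\cong\Qcoh(B,M)$.

Let $\eta:\O\to G(B)$ be the unit of the adjunction. The coaction on $F(\O)=B$ is $F(\eta)$, so $m=F(\eta)(1)$ is grouplike. The component of $\mathrm{ev}$ at $b'\in B$ is $\eta$ followed by the right action of $b'$ on $G(B)$. Therefore $s(b\otimes b')=bmb'$, and $s$ is a morphism of coalgebras. Since $F$ is exact, $s$ is surjective with kernel $F(\Ker\mathrm{ev})$.
\end{proof}

\section{Proof of Theorem 0.1}

A left $\Lambda$-module $E$ consists of vector spaces $E_0,E_1$ and linear maps $a_1,\dots,a_N:E_0\to E_1$. The indecomposable projective modules are
\[
P_0=(k,k^N),\qquad P_1=(0,k).
\]
Let $\alpha_j:P_1\to P_0$ be the inclusion of the $j$-th coordinate. Note that $\Hom(P_0,P_1)=0$.

Regard $x=(x_j)$ as a column and $y=(y_j)$ as a row, so that $yx=1$ in $J$. Then $q=1_N-xy$ is an idempotent matrix with $qx=0$ and $yq=0$. Define $K$ by the split exact sequence of left $J$-modules
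\begin{equation}\label{K}
0\longrightarrow K\longrightarrow J^N\xrightarrow{\ c\mapsto cx\ }J\longrightarrow0 .
\end{equation}
Then $K=J^Nq$. We write $\kappa_j$ for the $j$-th entry of a row $\kappa\in K$.

\begin{lemma}\label{inj}
We have $K\neq0$, and the map
\[
p:K^N\longrightarrow J,\qquad(\kappa^{(1)},\dots,\kappa^{(N)})\longmapsto\sum_{j=1}^N\kappa^{(j)}_j
\]
is injective and not surjective.
\end{lemma}

\begin{proof}
Call a word in the $x_i,y_i$ \textit{normal} if it does not contain $y_Nx_N$. Since $y_Nx_N$ does not overlap with itself, the normal words form a basis of $J$ by the diamond lemma \cite{Ber2}. In particular $q\neq0$, so $K\neq0$.

Write $\kappa^{(j)}=c^{(j)}q$ with $c^{(j)}\in J^N$. Since $yq=0$, we may subtract from $c^{(j)}$ any left multiple of the row $y$. So we may assume that no normal word occurring in $c^{(j)}_N$ ends in $y_N$. We have
\[
p(\kappa^{(1)},\dots,\kappa^{(N)})=\sum_jc^{(j)}_j-\sum_{i,j}c^{(j)}_ix_iy_j .
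\]
If a normal word $w$ occurs in $c^{(j)}_i$, then $wx_iy_j$ is normal, and it determines the triple $(w,i,j)$.

Suppose that some $c^{(j)}_i$ is nonzero, and let $n$ be the maximal length of a normal word occurring in any of them. Then a normal word of length $n+2$ occurs in the second sum, and it does not occur in the first. Hence the right hand side is neither $0$ nor $1$.
\end{proof}

For a $\Lambda$-module $E$ we define the left $J$-module
\[
F(E)=\frac{(J\otimes E_0)\oplus(K\otimes E_1)}
{\langle\,\kappa_j\otimes e-\kappa\otimes a_j(e)\mid\kappa\in K,\ e\in E_0,\ 1\leq j\leq N\,\rangle}.
\]
Then $F(P_0)=J$ and $F(P_1)=K$, and $F(\alpha_j)$ is the map $\kappa\mapsto\kappa_j$.

\begin{prop}\label{Fexact}
The functor $F$ is exact and faithful. It has a right adjoint $G$ which is exact and preserves direct sums.
\end{prop}

\begin{proof}
Choose a vector space $W$ with $J=W\oplus p(K^N)$. Since $p$ is injective, the space of relations in the definition of $F(E)$ is the graph of a linear map $p(K^N)\otimes E_0\to K\otimes E_1$. Hence the natural map
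\[
(W\otimes E_0)\oplus(K\otimes E_1)\longrightarrow F(E)
\]
is bijective. By Lemma \ref{inj} both $W$ and $K$ are nonzero, so $F$ is exact and faithful.

A $J$-linear map $F(E)\to Y$ is a pair of linear maps $E_0\to Y$ and $E_1\to\Hom_J(K,Y)$ which respects the relations. By (\ref{K}) we have $\Hom_J(K,Y)=Y^N/xY$. So $F$ has the right adjoint
\[
G(Y)=(Y,\ Y^N/xY),
\]
where $a_j$ is induced by the $j$-th inclusion $Y\to Y^N$. Since $K$ is finitely generated and projective, $G$ is exact and preserves direct sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{descent} with $\O=P_0$. The evaluation morphism is the projection
\[
P_0\otimes J=(J,J^N)\longrightarrow(J,J^N/xJ)=G(J).
\]
It is surjective, and its kernel $(0,xJ)$ is the image of
\[
\sum_i\alpha_i\otimes x_i:P_1\otimes J\longrightarrow P_0\otimes J .
\]
We obtain a space cover $(J,M)$ with $\Qcoh(J,M)\cong\Lambda\Mod$, for which $\Ker s$ is the image of the bimodule map
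\[
K\otimes J\longrightarrow J\otimes J,\qquad\kappa\otimes b\longmapsto\sum_i\kappa_i\otimes x_ib .
\]
The module $K$ is generated by the rows of $q$. If $\kappa$ is the $j$-th row, then $\kappa\otimes1$ is sent to
\[
1\otimes x_j-\sum_ix_jy_i\otimes x_i=-e_j .
\]
Thus $(J,M)$ is the space cover of Definition \ref{defNP}.

It remains to identify the coherent sheaves. If $E$ is finite dimensional, then $F(E)$ is finitely presented by its definition. Conversely suppose that $F(E)$ is finitely generated. The module $E$ is the directed union of its finite dimensional submodules, and $F$ preserves directed unions. So $F(E')=F(E)$ for some finite dimensional $E'\subset E$. Then $F(E/E')=0$, and $E=E'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{answer}]
(1) Suppose that $\qgr R\cong\Lambda\fmod$, and that $\overline R$ corresponds to a module of length $l$. An autoequivalence preserves lengths, so every $\overline R(n)$ corresponds to a module of dimension $l$. Hence $\dim_k\Hom(\overline R,\overline R(n))\leq l^2$. But $R_n$ embeds in this space by (F2), and $\dim_kR_n$ is unbounded.

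(2) An autoequivalence of $\Lambda\fmod$ permutes the indecomposable projectives and preserves lengths, so it fixes $P_0$ up to isomorphism. Thus every shift of $\overline A$ would correspond to $P_0$. This is impossible, because $P_1$ is not a quotient of a direct sum of copies of $P_0$.

(3) The module $P_0$ is projective and $\End(P_0)=k$.
\end{proof}

\begin{rem}
The tautological quotient $\O^N\to\O(1)$ on $\NP^{N-1}$ corresponds to the cokernel of $(\alpha_j)_j:P_1\to P_0^N$. By \textup{(\ref{K})} its underlying $J$-module is free of rank one. However its dimension vector is $(N,N^2-1)$, while that of $\O$ is $(1,N)$. So no autoequivalence of $\coh\NP^{N-1}$ sends $\O$ to $\O(1)$.
\end{rem}

\section{Proofs of Theorems 0.3 and 0.4}

Unless otherwise stated, in this section $A$ satisfies (F1) and (F2).

\begin{define}\label{adm}
An algebra $B$ with a homomorphism $A\to B$ is called admissible if the following conditions hold:
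\begin{itemize}
\item[(a1)] $B$ is flat as a right $A$-module.
\item[(a2)] $BA_1=B$.
\item[(a3)] $B\otimes_AE\neq0$ for every nonzero torsion-free $E\in\Gr A$.
\end{itemize}
\end{define}

If $B$ is admissible and $B\to B'$ makes $B'$ a faithfully flat right $B$-module, then $B'$ is also admissible.

\begin{prop}\label{cover}
Let $B$ be admissible, and assume that $A_1B=B$. Then there is a space cover $(B,M)$ and an equivalence $\QGr A\cong\Qcoh(B,M)$ which sends $\overline A$ to the structure sheaf. If moreover $\Tor_1^A(k,B)=0$, then $M$ is a finitely presented bimodule.
\end{prop}

\begin{proof}
By (a2) we have $BA_n=B$ for all $n\geq0$, so $B\otimes_A-$ kills the torsion modules. By (a1) it induces an exact functor
\[
F:\QGr A\longrightarrow B\Mod,\qquad F(\pi E)=B\otimes_AE .
\]
This functor is faithful by (a3), and $F(\overline A)=B$.

For a $B$-module $Y$ let $Y[t^{\pm1}]=\bigoplus_{n\in\Z}Yt^n$. This is a graded $A$-module by the rule $a\cdot\xi t^n=a\xi\,t^{n+\deg a}$, and
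\[
\Hom_B(B\otimes_AE,Y)=\Hom_A(E,Y)=\Hom_{\Gr A}(E,Y[t^{\pm1}]).
\]
As a functor of $E$, the left hand side inverts the morphisms with torsion kernel and cokernel. So the right hand side equals $\Hom_{\QGr A}(\pi E,\pi(Y[t^{\pm1}]))$. Thus $G(Y)=\pi(Y[t^{\pm1}])$ is right adjoint to $F$. It is exact and preserves direct sums.

Let $B[t]\subset B[t^{\pm1}]$ be the part of nonnegative degree. The quotient is torsion, so $G(B)=\pi(B[t])$. The evaluation morphism is induced by
\[
\mu:A\otimes B\longrightarrow B[t],\qquad a\otimes b\longmapsto ab\,t^{\deg a},
\]
which is surjective because $A_nB=B$. The first assertion now follows from Lemma \ref{descent}. Moreover $\Ker s=B\otimes_AL$, where $L=\Ker\mu$.

For the second assertion it suffices to show that $L$ is a finitely generated $(A,B)$-bimodule. Each $L_n$ is the kernel of a split surjection of right $B$-modules $A_n\otimes B\to B$, hence is finitely generated over $B$. Choose $e\geq1$ such that the terms in homological degrees $0,1,2$ of the minimal resolution of the right module $k$ are generated in degrees $\leq e$. For $n\geq e$ we have
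\[
(L/A_1L)_n\cong\Tor_1^A(k,B[t])_n=\Tor_1^A(k,B[t^{\pm1}])_n\cong\Tor^A_1(k,B)=0 .
\]
So $L$ is generated over $A$ by $L_0,\dots,L_{e-1}$.
\end{proof}

Now we construct an admissible algebra. Write the minimal resolution of the left module $k$, without its grading, as
\[
\cdots\xrightarrow{\ d_3\ }A^{r_2}\xrightarrow{\ d_2\ }A^{r_1}\xrightarrow{\ d_1\ }A^{r_0}.
\]
Here $d_i$ is an $r_i\times r_{i-1}$ matrix acting on rows from the right. We have $r_0=1$ and $r_1=N$, and $d_1$ is the column $(X_j)$. For $i\geq1$, minimality gives $d_i\neq0$ whenever $r_i\neq0$.

\begin{define}\label{defU}
The algebra $U$ is obtained from $A$ by adjoining the entries of $r_i\times r_{i+1}$ matrices $h_i$ $(i\geq0)$, subject to the relations
\[
h_0d_1=1,\qquad h_id_{i+1}+d_ih_{i-1}=1_{r_i}\quad(i\geq1),\qquad h_ih_{i+1}=0\quad(i\geq0).
\]
\end{define}

For a right $A$-module $Y$, let $C(Y)$ be the complex of vector spaces with $C_i(Y)=Y^{r_i}$ and differential $\partial v=vd_i$. The functor $C$ is exact, and the homology of $C(Y)$ is $\Tor^A_*(Y,k)$.

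By a \textit{contraction} of a complex of vector spaces we mean a linear map $h$ of degree $1$ with
\[
\partial h+h\partial=1,\qquad h^2=0 .
\]
A linear map $Y^{r_i}\to Y^{r_{i+1}}$ is a matrix of linear operators on $Y$. Hence a right $U$-module is the same as a right $A$-module $Y$ together with a contraction of $C(Y)$.

We build the free right $U$-module in stages. A \textit{partial module} is a triple $(Y,D,h)$ consisting of a right $A$-module $Y$, a subcomplex $D\subset C(Y)$ and a contraction $h$ of $D$. A morphism $(Y,D,h)\to(Y',D',h')$ is an $A$-linear map which sends $D$ into $D'$ and commutes with the contractions. The right $U$-modules are the partial modules with $D=C(Y)$.

\begin{lemma}\label{step}
Let $(Y,D,h)$ be a partial module such that $Y$ is free with basis $\mathcal V$. Then there is an injective morphism $(Y,D,h)\to(Y',D',h')$ with the following properties.
\begin{itemize}
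\item[(1)] $Y'$ is free, and it has a basis containing distinct elements $u_{v,j}$ $(v\in\mathcal V,\ 1\leq j\leq N)$ such that $v=\sum_ju_{v,j}X_j$.
\item[(2)] $C(Y)\subset D'$.
\item[(3)] Every morphism from $(Y,D,h)$ to a right $U$-module extends uniquely to $(Y',D',h')$.
\end{itemize}
\end{lemma}

\begin{proof}
For a homogeneous element $a$ of a complex with $\partial a\neq0$, set $[a]=ka\oplus k\partial a$. This subcomplex has a unique contraction, given by $\partial a\mapsto a\mapsto0$.

Since $Y$ is free, the homology of $C(Y)$ is concentrated in degree $0$, where it has the basis $\mathcal V$. Since $D$ is acyclic, the sum $D+k\mathcal V$ is direct, and the quotient of $C(Y)$ by this sum is acyclic. An acyclic complex of vector spaces is a direct sum of complexes $[a]$. Lifting these, we obtain
\[
C(Y)=D\oplus k\mathcal V\oplus\bigoplus_{w\in\mathcal W}[w],
\]
where $\mathcal W$ is a set of homogeneous elements of degrees $|w|\geq1$.

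Let $Y'$ be the free right $A$-module on the symbols
\[
u_{v,j}\quad(v\in\mathcal V,\ 1\leq j\leq N),\qquad
u_{w,j}\quad(w\in\mathcal W,\ 1\leq j\leq r_{|w|+1}).
\]
They form rows $u_v\in C_1(Y')$ and $u_w\in C_{|w|+1}(Y')$, where $u_w=0$ if $r_{|w|+1}=0$. Define $Y\to Y'$ by
\[
v\longmapsto\partial u_v=\sum_ju_{v,j}X_j .
\]
This map is injective by (F2), and (1) holds.

The quotient $Y'/Y$ is a direct sum, with a summand $A^N/d_1A$ for each $v$ and a summand $A^{r_{|w|+1}}$ for each $w$. The image of $u_v$ in $C(Y'/Y)$ is nonzero and lies in the summand of $v$. If $u_w\neq0$, the images of $u_w$ and $\partial u_w$ lie in the summand of $w$, in different degrees. They are nonzero because $d_{|w|+1}\neq0$. So all these elements are linearly independent modulo $C(Y)$. Therefore the sum
\[
D'=D\oplus\bigoplus_{v}[u_v]\oplus\bigoplus_{w}[w-\partial u_w]\oplus\bigoplus_{u_w\neq0}[u_w]
\]
is direct. It contains $C(Y)$, which is (2). Let $h'$ be the direct sum of $h$ and the contractions of the other summands. Then
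\[
h'(v)=u_v,\qquad h'(w)=u_w .
\]

To prove (3), let $Z$ be a right $U$-module with contraction $h_Z$, and let $f:(Y,D,h)\to Z$ be a morphism. An extension $f'$ must satisfy
\[
f'(u_v)=h_Zf(v),\qquad f'(u_w)=h_Zf(w).
\]
These formulas define a unique $A$-linear map $f':Y'\to Z$. It extends $f$, since $\partial h_Zf(v)=f(v)$ in degree $0$.

It remains to check that $f'$ commutes with the contractions on each summand $[a]$ of $D'$. It suffices to show $h_Zf'(a)=0$, for then $h_Z\partial f'(a)=f'(a)$. As $h_Z^2=0$, this holds whenever $f'(a)$ lies in the image of $h_Z$. For $a=u_v$ and $a=u_w$ it does so by definition. For $a=w-\partial u_w$ we have
\[
f'(a)=f(w)-\partial h_Zf(w)=h_Z\partial f(w).\qedhere
\]
\end{proof}

\begin{prop}\label{flat}
The algebra $U$ is admissible.
\end{prop}

\begin{proof}
Start from the partial module $(A,0,0)$ and apply Lemma \ref{step} repeatedly. We obtain an increasing sequence of partial modules
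\[
A=Y_0\subset Y_1\subset Y_2\subset\cdots .
\]
By Lemma \ref{step}(2) their union $Y_\infty$ is a right $U$-module. By Lemma \ref{step}(3) we have $\Hom_U(Y_\infty,Z)=\Hom_A(A,Z)=Z$ for every right $U$-module $Z$. Hence $Y_\infty\cong U$. Thus $U$ is a directed union of free right $A$-modules, which proves (a1).

Condition (a2) follows from the relation $h_0d_1=1$.

Let $E$ be a torsion-free graded left module. By Lemma \ref{step}(1), the map $Y_n\otimes_AE\to Y_{n+1}\otimes_AE$ is a direct sum of copies of the map
\[
E\longrightarrow E^N,\qquad\xi\longmapsto(X_j\xi)_j,
\]
followed by a split injection. So it is injective. Hence $E=Y_0\otimes_AE$ embeds in $U\otimes_AE$, which proves (a3).
\end{proof}

The remaining hypotheses of Proposition \ref{cover} concern $B$ as a left $A$-module. To satisfy them we enlarge $U$ by the following lemma. The construction is one of those studied in \cite{Ber1}.

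\begin{lemma}\label{split}
Let $S$ be an algebra, and let $\varphi:P\to Q$ be an injective map of finitely generated projective left $S$-modules. Then there is an algebra $S'\supset S$, finitely generated over $S$ and faithfully flat as a right $S$-module, such that $S'\otimes_S\varphi$ is a split injection.
\end{lemma}

\begin{proof}
Write $P=S^a\varepsilon$ and $Q=S^b\varepsilon'$ with idempotent matrices $\varepsilon,\varepsilon'$, and regard $\varphi$ as a matrix with $\varphi=\varepsilon\varphi\varepsilon'$. Let $S'$ be obtained from $S$ by adjoining the entries of a matrix $\psi$, subject to $\psi=\varepsilon'\psi\varepsilon$ and $\varphi\psi=\varepsilon$. Then $S'\otimes_S\varphi$ is a split injection. A right $S'$-module is a right $S$-module $Y$ with a linear retraction $\psi$ of the map $\varphi:Y\otimes_SP\to Y\otimes_SQ$.

We construct right $S$-modules $0=Y_{-1}\subset Y_0=S\subset Y_1\subset\cdots$, each a direct summand of the next with projective complement. At the same time we construct compatible linear maps
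\[
\psi_n:Y_{n-1}\otimes_SQ\longrightarrow Y_n\otimes_SP
\]
such that $\psi_n\circ\varphi$ is the inclusion. We start with $\psi_0=0$.

Suppose that $Y_n$ and $\psi_n$ are given. The map $\varphi$ stays injective after tensoring with the projective modules $Y_n$ and $Y_n/Y_{n-1}$. In particular
\[
(Y_{n-1}\otimes_SQ)\cap\varphi(Y_n\otimes_SP)=\varphi(Y_{n-1}\otimes_SP).
\]
So $\psi_n$ extends uniquely to $H_n=(Y_{n-1}\otimes_SQ)+\varphi(Y_n\otimes_SP)$ as a retraction of $\varphi$. Choose a vector space complement $W_n$ of $H_n$ in $Y_n\otimes_SQ$. Let $P^\vee=\Hom_S(P,S)$, and let $\theta\in P^\vee\otimes_SP$ be the canonical element. Set
\[
Y_{n+1}=Y_n\oplus(W_n\otimes P^\vee).
\]
Define $\psi_{n+1}$ to be the extension above on $H_n$, and $w\mapsto w\otimes\theta$ on $W_n$.

The union $Y_\infty$ is a right $S'$-module. Let $Z$ be another one, and let $f:Y_n\to Z$ be an $S$-linear map compatible with $\psi_n$. Then $f$ is automatically compatible with the retractions on all of $H_n$. Since $\Hom_S(P^\vee,Z)=Z\otimes_SP$, it has a unique extension to $Y_{n+1}$ compatible with $\psi_{n+1}$. Hence $Y_\infty\cong S'$. So the right $S$-module $S'$ is the direct sum of $S$ and a projective module.
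\end{proof}

The next lemma is a version of a classical embedding trick of Mal'cev \cite{Ma}.

\begin{lemma}\label{three}
Every countably generated algebra $S$ embeds in an algebra $S'$ which is generated by three elements and is free as a right $S$-module.
\end{lemma}

\begin{proof}
Let $\beta_1,\beta_2,\dots$ generate $S$. Adjoin letters $a,b,c$ with the relations $ab^nc=\beta_n$ for $n\geq1$. The resulting algebra $S'$ is generated by $a,b,c$.

Choose a basis $\{1\}\cup\Sigma$ of $S$ and consider words in $\Sigma\cup\{a,b,c\}$. We reduce $ab^nc$ to $\beta_n$, and a product of two elements of $\Sigma$ to its value in $S$. Each reduction lowers the number of letters $a,b,c$, or else keeps this number and lowers the length. The only ambiguities are products of three elements of $\Sigma$, and these are resolved by associativity in $S$. By the diamond lemma the reduced words form a basis of $S'$. Those which do not end in an element of $\Sigma$ form a basis of the right $S$-module $S'$.
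\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $A^r\to A^N\to A$ be the beginning of the minimal resolution of the right module $k$. Its dual is a complex of left $A$-modules
\[
(\mathcal D)\qquad0\longrightarrow A\longrightarrow A^N\longrightarrow A^r .
\]
Its cohomology at $A$ is zero by (F2), and its cohomology at $A^N$ is $\Ext^1_{A^{\mathrm{op}}}(k,A)$. For an algebra $B$ over $A$, the $B$-dual of $B\otimes_A\mathcal D$ is the complex $B^r\to B^N\to B\to0$, which computes $B/A_1B$ and $\Tor_1^A(k,B)$.

(1) By Proposition \ref{flat} the first map $U\to U^N$ of $U\otimes_A\mathcal D$ is injective. Lemma \ref{split} gives an admissible algebra $U'\supset U$ over which this map splits. Taking duals we get $A_1U'=U'$. So Proposition \ref{cover} applies to $B=U'$.

(2) The graded left module $\Ext^1_{A^{\mathrm{op}}}(k,A)$ is finite dimensional, hence torsion. As $U'$ is admissible, the complex
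\[
0\longrightarrow U'\longrightarrow U'^N\longrightarrow U'^r
\]
is exact. The cokernel $P$ of its first map is finitely generated and projective, and $P\to U'^r$ is injective. Apply Lemma \ref{split} to this injection. The resulting algebra is countably generated, so we can apply Lemma \ref{three} to it. We obtain a finitely generated admissible algebra $B$ over which both injections split. Then the dual complex $B^r\to B^N\to B\to0$ is exact. Thus $A_1B=B$ and $\Tor_1^A(k,B)=0$, and Proposition \ref{cover} applies.

(3) Take $B=U$. This algebra is finitely presented, because $A$ is finitely presented and $r_i=0$ for $i\gg0$. Let $\mathcal P$ be the minimal resolution of the left module $k$. The matrices $h_i$ contract the complex of left $U$-modules $U\otimes_A\mathcal P$. So its dual $\Hom_A(\mathcal P,A)\otimes_AU$ is also contractible. Since $A$ is regular, $\Hom_A(\mathcal P,A)$ is a resolution of the right module $k$, up to shifts. Hence $\Tor_i^A(k,U)=0$ for all $i\geq0$, and Proposition \ref{cover} applies.
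\end{proof}

Recall that a noetherian connected graded algebra satisfies $\chi_1$ if $\Ext^1(k,E)$ is finite dimensional for every finitely generated graded right module $E$.

\begin{cor}\label{noeth}
Let $A$ be any infinite dimensional, left and right noetherian, connected graded algebra generated in degree one. Then there is a space cover $(B,M)$ with $\Qcoh(B,M)\cong\QGr A$, preserving the structure sheaves. If $A$ satisfies $\chi_1$, we can take $B$ finitely generated and $M$ finitely presented.
\end{cor}

\begin{proof}
The left and the right torsion submodules of $A$ are finite dimensional graded ideals, so they coincide. The quotient $A'$ of $A$ by this ideal satisfies (F1) and (F2). We have $\QGr A'=\QGr A$, with the same structure sheaf. Finally $\Ext^1_{A'^{\mathrm{op}}}(k,A')$ embeds in $\Ext^1_{A^{\mathrm{op}}}(k,A')$, which is finite dimensional under $\chi_1$. Now apply Theorem \ref{main2} to $A'$.
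\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $(B,M)$ be any space cover given by Proposition \ref{cover}. Then
\[
M=B\otimes_AB[t^{\pm1}],\qquad m=1\otimes t^0 .
\]
By (a2) there are $\eta_i\in B$ with $\sum_i\eta_iX_i=1$. Define $f:J\to B$ by $f(x_i)=X_i$ and $f(y_i)=\eta_i$. In $M$ we have $mX_i=1\otimes X_it^0=X_i\otimes t^{-1}$. Therefore
\[
\sum_iX_j\eta_i\,m\,X_i=\sum_iX_j\eta_iX_i\otimes t^{-1}=X_j\otimes t^{-1}=mX_j .
\]
This says that $(f\otimes f)(e_j)\in\Ker s$. So $f$ defines a map $\iota$ from $(B,M)$ to $\NP^{N-1}$.

Regard $\iota^*$ as a functor $\Lambda\Mod\to\QGr A$. It is right exact and preserves direct sums, so it is determined by its values on $P_0$, $P_1$ and the $\alpha_j$. It preserves the structure sheaves, so $\iota^*P_0=\overline A$.

The morphism $(\alpha_j)_j:P_1\to P_0^N$ has the split inclusion $K\subset J^N$ as its underlying map. By (\ref{K}), its pullback is the inclusion of a subobject of $\overline A^{\,N}$ whose underlying $B$-module is
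\[
\Bigl\{(b_j)\in B^N\ \Big|\ \sum_jb_jX_j=0\Bigr\}.
\]
By (a1) this is also the underlying module of $\Ker(\overline A^{\,N}\to\overline A(1))$. An exact faithful functor distinguishes subobjects. Hence $\iota^*P_1$ is this kernel, and the $\iota^*\alpha_j$ are the coordinate projections. Thus $\iota^*=T\otimes_\Lambda-$.

For $A=R$, Example \ref{exR} gives $T=\overline R\oplus\overline R(-1)$, and $\iota^*\alpha_j$ is the multiplication by $X_j$. Let $k$ be algebraically closed. By \cite[Theorem 0.1 and the final remark]{Mi}, the derived tensor product with $T(1)=\overline R(1)\oplus\overline R$ is the equivalence $D^b(\Lambda\fmod)\cong D^b(\qgr R)$ constructed there.
\end{proof}

\begin{rem}
For $A=R$ the cover is explicit. Let $x=(X_j)$ and $z=(z_j)$ be columns and let $y=(y_j)$ be a row. Then $U$ is generated by their $3N$ entries, and the relations say that the matrices
\[
\begin{pmatrix}x&z\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}y\\ x^{t}\end{pmatrix},
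\]
of sizes $N\times2$ and $2\times N$, are inverse to each other.

The pullback $\iota^*$ sends the simple module $(k,0)$ to the cokernel of $\overline R(-1)^N\to\overline R$, which is zero. So $\iota$ is not an isomorphism of spaces, although it induces a derived equivalence.
\end{rem}

\end{document}
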